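# A short proof that the non-extendable holomorphic functions contain a dense free algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernal-González proved that the non-extendable holomorphic functions on a plane domain contain, except for zero, a dense free algebra with continuum many generators. We give a short proof that uses no approximation or interpolation theorem. The generators have the form $g_j+e^{\lambda h}$, where $(g_j)$ is a dense sequence and $h$ is one function supplied by Baire's theorem. The same generators work in separable Banach spaces and for functions smooth up to the boundary.

## 1. Introduction

Let $G$ be a domain in a complex Banach space $E$, the main case being $E=\mathbb C$. As in [5], we assume $G\ne E$. The space $H(G)$ of holomorphic functions carries the topology of uniform convergence on compact sets.

A function $F\in H(G)$ is *extendable* if there are domains $G_1\not\subset G$ and $G_2\subset G\cap G_1$, and a function $\widetilde F\in H(G_1)$, such that $\widetilde F=F$ on $G_2$. The set of non-extendable functions is denoted by $H_e(G)$. We write $\mathfrak c$ for the cardinality of the continuum.

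Our purpose is to reprove the main theorem of Bernal-González [5, Theorem 3.1].

**Theorem 1.** *Let $G$ be a domain in $\mathbb C$. There is a dense family $(f_\lambda)_{\lambda\in\Lambda}$ in $H(G)$, with $|\Lambda|=\mathfrak c$, such that*
$$P(f_{\lambda_1},\dots,f_{\lambda_s})\in H_e(G)\setminus\{0\}$$
*for every nonconstant polynomial $P$ and all distinct $\lambda_1,\dots,\lambda_s\in\Lambda$.*

Thus the $f_\lambda$ freely generate a dense algebra contained in $H_e(G)\cup\{0\}$. In the usual terminology, $H_e(G)$ is *densely strongly $\mathfrak c$-algebrable*.

### Previous results

Mittag-Leffler proved that $H_e(G)\neq\emptyset$ for plane domains. Kierst and Szpilrajn [9] proved that it is residual for the disc. For domains of existence in $\mathbb C^N$, Aron, García and Maestre [2] found a dense subspace and a closed infinitely generated algebra in $H_e(G)\cup\{0\}$.

For domains of existence in separable Banach spaces, Alves [1] proved $\mathfrak c$-lineability and algebrability. Bernal-González, Calderón-Moreno and Seoane-Sepúlveda [6] obtained closed and dense subspaces of maximal dimension, and a maximally generated free algebra. I know [6] only from its abstract, which does not assert that this algebra is dense.

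The only earlier proof of Theorem 1 that I know is the one in [5]. It constructs a discrete sequence approaching the boundary from all sides and a special compact exhaustion. It then checks that the resulting sets are Arakelian sets. The generators come from the Gauthier–Hengartner theorem on simultaneous approximation and interpolation, and from the Weierstrass interpolation theorem.

### What is new

Our proof needs none of these ingredients, and it does not use Runge's or Mittag-Leffler's theorem. In [5], the approximation theorem serves to erase the boundary behaviour of a dense sequence $(g_j)$. We leave that behaviour alone and add a term that outgrows it.

**Section 2 is the complete proof of Theorem 1.** The later sections are supplements. Section 3 extends the theorem to all domains of existence in separable Banach spaces, which answers the question on dense algebrability at the end of [5]. Section 4 recovers the results of [5] on $A^\infty(G)$, with a dense algebra and without the Continuum Hypothesis.

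Several ingredients are borrowed. Exponentials with rationally independent exponents are a standard source of free algebras [4], and are used elsewhere in [5]. Perturbing a dense sequence is standard in dense lineability [3]. Category arguments for non-extendability go back to [9]. High powers of a peaking function, and unboundedness on inscribed balls, are familiar from the Cartan–Thullen theorem [7]. The new step is to choose the exponent $h$ *after* the dense sequence, so that one comparison of growth rates gives both freeness and non-extendability.

## 2. Proof of Theorem 1

Put $d(z)=\operatorname{dist}(z,\mathbb C\setminus G)$. Let $Q$ be a countable dense subset of $G$, and for $q\in Q$ let $D_q$ be the open disc $B(q,d(q))\subset G$. Let $g_1,g_2,\dots$ list a countable dense subset of the separable Fréchet space $H(G)$, each member appearing infinitely often.

**Step 1: the function $h$.** For $q\in Q$ and $n\ge1$, consider the open set
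$$U_{q,n}=\Big\{h\in H(G):\ \operatorname{Re}h(a)>n+\sum_{j\le n}|g_j(a)|\ \text{ for some }a\in D_q\Big\}.$$
To see that it is dense, let $u\in H(G)$ and let $K\subset G$ be compact and nonempty. Pick $b\in\partial D_q\setminus G$, and then $a\in D_q$ with $|a-b|<\operatorname{dist}(b,K)$. The function $\varphi(z)=(a-b)/(z-b)$ satisfies
$$\varphi(a)=1,\qquad \sup_K|\varphi|<1. \tag{1}$$
For a large fixed $c>0$, all the functions $u+c\varphi^k$ lie in $U_{q,n}$. They tend to $u$ uniformly on $K$ as $k\to\infty$. This proves density. By Baire's theorem, we may fix $h\in\bigcap_{q,n}U_{q,n}$.

**Step 2: the generators.** Rescale the elements of a basis of $\mathbb R$ over $\mathbb Q$ by nonzero rationals. This gives a $\mathbb Q$-linearly independent set $\Lambda\subset(0,\infty)$ of cardinality $\mathfrak c$ that contains a sequence $\mu_1>\mu_2>\cdots\to0$. Put $j(\mu_k)=k$, put $j(\lambda)=1$ for all other $\lambda\in\Lambda$, and define
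$$f_\lambda=g_{j(\lambda)}+e^{\lambda h}. \tag{2}$$
Since $f_{\mu_k}-g_k=e^{\mu_kh}\to1$, the closure of this family contains every $g_j+1$. So the family is dense.

**Step 3: one monomial dominates.** Let $F=P(f_{\lambda_1},\dots,f_{\lambda_s})$ be as in the theorem, and fix $q\in Q$. By Step 1, there are points $a_n\in D_q$ with
$$t_n:=\operatorname{Re}h(a_n)>n+\sum_{j\le n}|g_j(a_n)|.$$
Then $t_n\to\infty$, and $|g_j(a_n)|\le t_n$ for $n\geq j$. Hence $|f_\lambda(a_n)|\sim e^{\lambda t_n}$ for each $\lambda\in\Lambda$, and
$$\big|f_{\lambda_1}^{k_1}\cdots f_{\lambda_s}^{k_s}(a_n)\big|\sim e^{(k_1\lambda_1+\dots+k_s\lambda_s)t_n}.$$
By independence, distinct monomials of $P$ have distinct weights $k_1\lambda_1+\dots+k_s\lambda_s$. The largest weight is positive, and its monomial dominates the others. Thus $|F(a_n)|\to\infty$. So $F$ is unbounded on every $D_q$, and in particular $F\ne0$.

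**Step 4: $F$ is not extendable.** Suppose that $G_1,G_2,\widetilde F$ are as in the definition of extendability. Let $W$ be the component of $G\cap G_1$ containing $G_2$. Then $\widetilde F=F$ on $W$ by the identity theorem. Since $G_1$ is connected and $W\neq G_1$, there is a point $b\in G_1\cap\partial W$. Since $W$ is open and closed in $G\cap G_1$, we have $b\notin G$.

Choose a disc $B(b,2r)\subset G_1$ on which $\widetilde F$ is bounded, and a point $q\in Q\cap W\cap B(b,r)$. Then $D_q\subset G\cap B(b,2r)$, so $D_q\subset W$ by connectedness. Hence $F=\widetilde F$ is bounded on $D_q$, contradicting Step 3. $\blacksquare$

*Remark.* In the excluded case $G=\mathbb C$, no function is extendable. Steps 1–3 still give a dense free algebra: take $D_q=\mathbb C$ and $\varphi(z)=z/a$ with $|a|$ large.

## 3. Supplement: Banach spaces

**Theorem 2.** *The conclusion of Theorem 1 holds for every domain $G$ in a separable complex Banach space $E$ such that $H_e(G)\ne\emptyset$.*

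*Proof.* Define $d$, $Q$ and the balls $D_q$ as before, with $E$ in place of $\mathbb C$. Steps 2–4 apply unchanged. We only need the sequence $(g_j)$ and the function $h$.

*The space $H(G)$ is separable.* Fix a countable base of $G$. Consider finite systems of conditions
$$|g-c_i|<\varepsilon\ \text{ on }B_i\qquad(i=1,\dots,l),$$
with $B_i$ in the base, $c_i$ Gaussian rationals and $\varepsilon>0$ rational. From each system that has a solution in $H(G)$, choose one solution. Given $f\in H(G)$, a compact $K\subset G$ and a rational $\varepsilon>0$, the function $f$ solves such a system whose sets $B_i$ cover $K$. The chosen solution is within $2\varepsilon$ of $f$ on $K$. So the countably many chosen functions are dense.

*The function $h$.* Fix $f\in H_e(G)$. Cover $G$ by countably many balls $B(x_i,r_i)$ such that $B(x_i,2r_i)\subset G$ and $f$ is bounded on $B(x_i,2r_i)$. Put $K_m=\bigcup_{i\le m}B(x_i,r_i)$. The holomorphic functions on $G$ that are bounded on every $K_m$ form a Fréchet space $X$, with seminorms $\sup_{K_m}|\cdot|$.

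We run Step 1 in $X$. It suffices to find, for given $q$ and $m$, a point $a\in D_q$ and a function $\varphi\in X$ satisfying (1) with $K=K_m$. We use the argument of Cartan and Thullen. For $k\ge0$ and $\|v\|\le1$, consider the holomorphic function
$$c_{k,v}(x)=\frac1{k!}\,\frac{d^k}{dt^k}f(x+tv)\Big|_{t=0}.$$
Cauchy's estimates give $M,r>0$, depending on $m$, such that
$$\sup_{K_m}|c_{k,v}|\le Mr^{-k}\quad\text{for all }k,v.$$
Since this holds for each $m$, we have $c_{k,v}\in X$.

Choose $a\in D_q$ with $d(a)<r$. Such a point exists on the segment from $q$ to any $b\notin G$ with $\|b-q\|<d(q)+r$. Suppose that $|c_{k,v}(a)|\le Mr^{-k}$ for all $k,v$. Then the Taylor series of $f$ at $a$ defines a holomorphic function on $B(a,r)\not\subset G$ that equals $f$ near $a$. This contradicts $f\in H_e(G)$. So $|c_{k,v}(a)|>Mr^{-k}$ for some $k,v$, and $\varphi=c_{k,v}/c_{k,v}(a)$ satisfies (1). $\blacksquare$

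Since $|H(G)|=\mathfrak c$, the resulting algebra is also a dense subspace of maximal dimension. Theorem 2 therefore contains Theorems 3.11 and 3.12 of [5]. It needs neither the balancedness assumption nor the Continuum Hypothesis used there.

## 4. Supplement: functions smooth up to the boundary

Let $G\subsetneq\mathbb C$ be a *regular* domain, meaning that $G$ is the interior of $\overline G$. Let $A^\infty(G)$ consist of the holomorphic functions all of whose derivatives extend continuously to $\overline G$. It is a separable Fréchet space under the seminorms
$$\|u\|_N=\sup\{|u^{(i)}(z)|:\ 0\le i\le N,\ z\in\overline G,\ |z|\le N\}.$$
Let $H_{we}(G)$ be the set of holomorphic functions on $G$ with no holomorphic extension to a domain strictly containing $G$. For Jordan domains, $H_{we}(G)=H_e(G)$; see [5, §1].

**Theorem 3.** *The set $(H_{we}(G)\cap A^\infty(G))\cup\{0\}$ contains*

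*(a) a free algebra with $\mathfrak c$ generators that is dense in $A^\infty(G)$;*

*(b) a closed infinite-dimensional subspace of $A^\infty(G)$.*

Part (a) strengthens Theorems 3.2 and 3.9(b) of [5]. Part (b) is Theorem 3.5 of [5]. For (b) we follow the scheme used there, replacing an interpolation theorem of Valdivia by Eidelheit's theorem.

**Peaking functions.** By regularity, every boundary point is a limit of points $y\notin\overline G$. Hence there is a countable dense set $S\subset\partial G$ such that each $p\in S$ is a nearest point of $\overline G$ to some $y\notin\overline G$.

For such $p$ and $y$, put $b=(p+y)/2$ and $\varphi(z)=(p-b)/(z-b)$. The parallelogram law gives
$$|z-b|^2\ge|p-b|^2+\tfrac12|z-p|^2\qquad(z\in\overline G).$$
So on each bounded part of $\overline G$ we have $|\varphi(z)|\le e^{-\delta|z-p|^2}$ for some $\delta>0$. Fix $m\geq1$ and put $u_k=(z-p)^m\varphi^k/m!$. For $m\geq N$, Leibniz's rule gives
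$$\|u_k\|_N\le Ck^N\sup_{t\ge0}t^{m-N}e^{-\delta kt^2}=O\big(k^{(3N-m)/2}\big).$$
Consequently,
$$u_k^{(i)}(p)=0\ \ (i<m),\qquad u_k^{(m)}(p)=1,\qquad \lim_{k\to\infty}\|u_k\|_N=0\ \text{ if }m>3N. \tag{3}$$
Also, each derivative of $u_k$ tends to $0$ at every point of $\overline G\setminus\{p\}$.

**Proof of (a).** Choose $(g_j)$ as before, now dense in $A^\infty(G)$. For $p\in S$, put
$$J_m=J_m(h,p)=m+\sum_{i<m}|h^{(i)}(p)|+\sum_{i,j\le m}|g_j^{(i)}(p)|.$$
For given $p$ and $n$, consider the set of $h\in A^\infty(G)$ such that
$$|h^{(m)}(p)|>m!\,J_m^{m+1} \tag{4}$$
for some $m\ge n$. This set is open. It is dense by (3), because adding a multiple of $u_k$ to $h$ does not change $J_m$. By Baire's theorem, we may fix $h$ satisfying (4) for infinitely many $m$ at each $p\in S$. Define $f_\lambda$ by (2). This family is dense, as in Step 2.

*Claim.* Let $\Psi(x,w)$ be entire on $\mathbb C^l\times\mathbb C$, and let $\gamma=(g_1,\dots,g_l,h)$. If $\Psi\circ\gamma\notin H_{we}(G)$, then $(\partial_w\Psi)\circ\gamma=0$.

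Indeed, $F=\Psi\circ\gamma$ extends holomorphically to $G\cup B$ for some open disc $B$ meeting $\partial G$. Let $p\in S\cap B$. Let $\gamma_m$ be the Taylor polynomial of $\gamma$ of degree $m$ at $p$, with the term containing $h^{(m)}(p)$ deleted from the last coordinate. The chain rule, which holds at $p$ by continuity, gives
$$\partial_w\Psi(\gamma(p))\,h^{(m)}(p)=F^{(m)}(p)-(\Psi\circ\gamma_m)^{(m)}(p).$$
On the disc $|z-p|\le1/J_m$, each coordinate of $\gamma_m-\gamma(p)$ has modulus at most $1$. These discs shrink to $p$. So by Cauchy's estimates, both terms on the right are $O(m!\,J_m^m)$ as $m\to\infty$. Now (4) forces $\partial_w\Psi(\gamma(p))=0$.

By continuity, $(\partial_w\Psi)\circ\gamma$ vanishes on $B\cap\partial G$. Extend it by zero to $B\setminus\overline G$, which is open and nonempty by regularity. Radó's theorem [12, Chapter 12] states that a continuous function that is holomorphic off its zero set is holomorphic. The extension is therefore holomorphic on $B$, and the identity theorem proves the claim.

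For nonconstant $P$ and distinct $\lambda_i$, we have $P(f_{\lambda_1},\dots,f_{\lambda_s})=\Psi\circ\gamma$, where $l=\max_i j(\lambda_i)$ and
$$\Psi(x,w)=P\big(x_{j(\lambda_1)}+e^{\lambda_1w},\dots,x_{j(\lambda_s)}+e^{\lambda_sw}\big).$$
Suppose that $\Psi\circ\gamma\notin H_{we}(G)$. Since $0\notin H_{we}(G)$, repeated use of the claim gives $(\partial_w^k\Psi)\circ\gamma=0$ for all $k\ge1$. Hence $\Psi(x,\cdot)$ is constant for some $x$. But $|\Psi(x,t)|\to\infty$ as $t\to+\infty$, as in Step 3. This contradiction proves (a).

**Proof of (b).** We use two published facts about a Fréchet space $X$ with an increasing sequence of defining seminorms.

- *Eidelheit* [11, Theorem 26.27]. Let $L_1,L_2,\dots$ be linearly independent continuous linear functionals. Suppose that, for each $N$, the $\|\cdot\|_N$-bounded elements of their span form a finite-dimensional space. Then $u\mapsto(L_mu)_m$ maps $X$ onto $\mathbb C^{\mathbb N}$.
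- *Wilansky–Kalton* [10]. If $Y\subset X$ is a closed subspace of infinite codimension, then some closed infinite-dimensional subspace of $X$ meets $Y$ only in $0$.

Let $(p_m,\kappa_m)_{m\geq1}$ list each element of $S\times\mathbb N$ infinitely often, and put $L_mu=u^{(m)}(p_m)/(m!)^2$. If $L=\sum_{i\le m}c_iL_i$ with $c_m\neq0$, then the functions $u_k$ built from $p_m$ and $m$ satisfy $Lu_k\to c_m/(m!)^2$. So $L\ne0$, and by (3), $L$ is not $\|\cdot\|_N$-bounded when $m>3N$. Thus Eidelheit's theorem [8] applies.

It follows that $Y=\bigcap_m\ker L_m$ has infinite codimension in the closed subspace
$$Z=\{u\in A^\infty(G):\ L_mu=L_{m'}u\text{ whenever }\kappa_m=\kappa_{m'}\}.$$
If $u\in Z\setminus Y$, there is $c\neq0$ such that, at every $p\in S$, we have $u^{(m)}(p)=c\,(m!)^2$ for infinitely many $m$. The Taylor series of $u$ then has radius zero at every point of $S$, so $u\in H_{we}(G)$. The Wilansky–Kalton theorem, applied to $Y\subset Z$, finishes the proof. $\blacksquare$
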